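\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of sharpness and locality for percolation on finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider bond percolation on a sequence of finite vertex-transitive graphs with bounded degrees. Easo proved that, unless a subsequence converges rapidly to a circle after rescaling, the largest cluster jumps from logarithmic to linear size, and does so at the critical point of the local limit. We give a short, elementary proof of this theorem. The main step is to show that under sprinkling, the number of large clusters decays exponentially, at a rate proportional to the size of the smallest cutset separating two large sets. The proof applies whenever the diameter is $o(\abs V/\log\abs V)$, and this cannot be relaxed to $O(\abs V/\log\abs V)$.
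\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Bernoulli bond percolation on a graph $G=(V,E)$, each edge is declared \emph{open} with probability $p$, independently of the others. We write $\PP_p$ or $\PP_p^G$ for this law and call the components of the open subgraph \emph{clusters}. If $H$ is an infinite (vertex-)transitive graph, infinite clusters appear at a critical point $p_c(H)$, and below this point the size of a cluster has an exponential tail \cite{AB87,Men86}. On a large finite graph, the role of an infinite cluster is played by a \emph{giant} cluster, one that contains a positive proportion of the vertices. The study of giant clusters in finite transitive graphs of bounded degree goes back to Benjamini \cite{Ben01} and Alon, Benjamini, and Stacey \cite{ABS04}. Two basic questions arise.
\begin{enumerate}
\item Are all clusters of logarithmic size until a giant appears?
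\item If $G$ looks locally like $H$, does the giant appear near $p_c(H)$?
\end{enumerate}
Both answers are negative for a very elongated torus, which looks like $\mathbb Z^2$ from close up but breaks apart as easily as a cycle. Easo \cite{Eas24} showed that every counterexample looks like a circle from far away. The purpose of this paper is to give a much shorter proof of his theorem.

\subsection{Locality}

For infinite graphs, the counterpart of question (2) is Schramm's locality conjecture, which was proved by Easo and Hutchcroft \cite{EH23}. The proof in \cite{Eas24} reworks their multi-scale argument, with its two-arm estimates, random walk bounds, and structure theory for graphs of polynomial growth. That argument gives connection probabilities that tend to zero slowly. Two further stages, based on the uniqueness of the giant \cite{EH21} and the existence of a threshold \cite{Eas22}, are then needed to reach a giant cluster.

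Recently Diskin, Easo, Ramanan Radhakrishnan, Sudakov, and Tassion \cite{DERST} proved supercritical sharpness on infinite transitive graphs by an elementary exploration, and M\"onch \cite{Mon26} developed this exploration into a short proof of locality for infinite graphs. These two papers are the closest to ours in method. Finite graphs bring two more difficulties. Their isoperimetric profile may stop growing at a value barely above $\log\abs V$, and the clusters must be grown to linear size rather than just to unbounded size. We deal with both by a single estimate, Proposition~\ref{prop:merge}. We know of no earlier proof of the finite theorem other than Easo's.

\subsection{Statement of the main result}

All graphs are connected, simple, and locally finite, and are considered up to isomorphism. We write $o$ for an arbitrary vertex, $B_r(v)$ for the ball of radius $r$ about $v$, and $B_r:=B_r(o)$. The cluster of a vertex $v$ is $K_v$, and $\abs{K_1}$ is the size of the largest cluster. For $p>1$ we set $\PP_p:=\PP_1$.

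Let $\mc G$ be an infinite set of finite transitive graphs with bounded degrees. Limits are taken along any enumeration of $\mc G$, so $\abs V\to\infty$ and $\diam G\to\infty$. We say that $\mc G$ \emph{converges locally} to $H$ if, for each $r$, all but finitely many $G\in\mc G$ have the same rooted ball of radius $r$ as $H$. Every infinite subset of $\mc G$ has an infinite subset that converges locally to an infinite transitive graph. A \emph{percolation threshold} for $\mc G$ is a sequence $q:\mc G\to(0,1)$ such that for each $\eps\in(0,1)$,
\[
\lim\PP_{(1+\eps)q}(\abs{K_1}\ge\alpha\abs V)=1\ \text{ for some }\alpha>0,\qquad
\lim\PP_{(1-\eps)q}(\abs{K_1}\ge\alpha\abs V)=0\ \text{ for all }\alpha>0.
\]
The phase transition is \emph{sharp} if there is such a $q$ and, in addition, for each $\eps\in(0,1)$ there is $A<\infty$ with $\lim\PP_{(1-\eps)q}(\abs{K_1}\ge A\log\abs V)=0$. Finally, $\dist_{\mathrm{GH}}$ is the Gromov--Hausdorff distance, $aG$ is the vertex set of $G$ with its graph metric multiplied by $a$, and $S^1$ is the unit circle with the arc-length metric.

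\begin{thm}[Easo \cite{Eas24}]\label{thm:main}
Let $\mc G$ be an infinite set of finite transitive graphs with bounded degrees, and consider the following statements.
\begin{enumerate}
\item The phase transition for percolation on $\mc G$ is sharp.
\item If $\mc G$ has a local limit $H$, then $G\mapsto p_c(H)$ is a percolation threshold for $\mc G$.
\end{enumerate}
If one of them fails, then infinitely many $G\in\mc G$ satisfy
\begin{equation}\label{eq:rate}
\dist_{\mathrm{GH}}\Big(\frac{\pi}{\diam G}G,S^1\Big)\le\frac{e^{(\log\diam G)^{1/9}}}{\diam G}.
\end{equation}
In particular, both hold unless $\frac{\pi}{\diam G}G$ converges to $S^1$ along an infinite subset of $\mc G$.
\end{thm}

We will deduce this from a stronger result. Define the \emph{width} of $G$ to be $w=w(G):=\abs V/\diam G$.

\begin{thm}\label{thm:width}
Let $\mc G$ be an infinite set of finite transitive graphs with bounded degrees. If $\lim w/\log\abs V=\infty$, then statements (1) and (2) of Theorem~\ref{thm:main} hold.
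\end{thm}

\subsection{Previous work and strategy of the proof}

Suppose that $\mc G$ converges locally to $H$. Classical arguments show that clusters are logarithmic below $p_c(H)$, so the task is to find a giant above $p_c(H)$. We do this in three steps, one per section. Apart from elementary probability, these steps use only Menger's theorem and Harris' inequality. The ideas borrowed from other papers are credited below, and we prove everything that we need from them.

\subsubsection{Not a circle $\to$ large cutsets}
If the volume of balls grows almost linearly at a single scale, we show that all of $G$ lies close to one isometric cycle. It follows that graphs of small width are close to circles, and that in graphs of large width every large set has a large boundary. Benjamini, Finucane, and Tessera \cite{BFT17} gave an elementary proof of convergence to the circle by excluding three-legged configurations, and our argument is in the same spirit. See also DeVos and Mohar \cite{DM11}. The passage from growth to isoperimetry is the argument of Coulhon and Saloff-Coste \cite{CSC93}.

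\subsubsection{Large cutsets $\to$ merging clusters}
Suppose that every set of $n$ vertices is likely to meet a cluster of size at least $N$, where $N$ is much larger than $n$. We show that after a little sprinkling, each such cluster has many closed edges leading to the others. This uses the exploration of \cite{DERST} and their way of conditioning in two orders, which builds on work of Hutchcroft \cite{Hut23}. Aiming the exploration at large finite clusters instead of at infinity is due to M\"onch \cite{Mon26}. We shorten the exploration by running it along a fixed family of disjoint paths and tracking one exponential moment.

Our main addition is to read the number of these closed edges as the rate at which the \emph{number} of large clusters decreases. (Counting components during sprinkling is a familiar device; see for example \cite{BT17}.) The estimate in \cite[Lemma 3.1]{Mon26} pays a factor $2^k$ for a cluster made of $k$ large pieces, so it is effective for $k$ up to the order of the cutset size. Counting clusters gains a factor that is exponential in the cutset size. Once cutsets are much larger than $\log\abs V$, a single sprinkling therefore unites all the large clusters.

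\subsubsection{Merging clusters $\to$ giant cluster}
The local limit provides clusters of any fixed size. We apply the merging estimate repeatedly, with summable amounts of sprinkling, until these clusters have polylogarithmic size. As in \cite{Mon26}, the hypothesis at each stage is checked by going back to an earlier stage. One last application merges all these clusters. Very few vertices are left behind along the way, so the result is a giant.

\subsection{Further discussion}

The hypothesis of Theorem~\ref{thm:width} cannot be weakened to $\liminf w/\log\abs V>0$. The tori $\mathbb Z_n\times\mathbb Z_{5^n}$ have width of order $\log\abs V$ and converge locally to $\mathbb Z^2$, for which $p_c=1/2$. At $p=3/4$ their $5^n$ cross-sections are closed independently with probability $4^{-n}$ each, so there is no giant. The same order of width appears in the work of Hutchcroft and Tointon \cite{HT21} on when the threshold is bounded away from $1$.

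Our proof replaces the numerator in \eqref{eq:rate} by $O((\log\diam G)^{21})$. We have not optimised the exponent, and we do not obtain the exponent $1$ suggested in \cite{Eas24}.

\section{Not a circle $\to$ large cutsets}\label{sec:geometry}

This section contains all the geometry that we need. Write $\partial S$ for the set of edges with exactly one endpoint in $S$, and for $1\le m\le\abs V/2$ an integer, let
\[
\Phi(m):=\min\{\abs{\partial S}: S\subseteq V,\ \abs S\ge m,\ \abs{V\setminus S}\ge m\}.
\]

\begin{prop}\label{prop:geometry}
Let $G$ be a finite transitive graph with diameter $D\ge1$ and width $w$. Then
\begin{enumerate}
\item[(a)] $\dist_{\mathrm{GH}}(\frac\pi DG,S^1)\le 8\pi(2w)^{21}/D$;
\item[(b)] $\abs{B_r}\ge\min\{(r/8)^{22/21},\,wr/60\}$ for every integer $0\le r\le D$;
\item[(c)] $\Phi(m)\ge\frac1{250}\min\{m^{1/22},w\}$ for every integer $1\le m\le\abs V/2$.
\end{enumerate}
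\end{prop}

Call a cycle $Z$ in $G$ \emph{isometric} if distances along $Z$ agree with distances in $G$. The following lemma finds such a cycle from one scale of slow growth.

\begin{lem}\label{lem:cycle}
Let $G$ be a finite transitive graph with diameter $D$, and let $\lambda=2\rho+1$ be an odd positive integer. If $8\lambda\le D$ and $\abs{B_{4\lambda+\rho}}<10\abs{B_\rho}$, then there is an isometric cycle $Z$ such that every vertex is at distance less than $2\lambda$ from $Z$.
\end{lem}

\begin{proof}
By transitivity, each vertex $x$ is the midpoint of a geodesic of length $8\lambda$. Fix one, and mark on it the nine vertices $x_{-4},\dots,x_4$ spaced $\lambda$ apart, with $x_0=x$. Then
\begin{equation}\label{eq:cover}
\text{every $y\in B_{4\lambda}(x)$ satisfies $\dist(y,x_j)<\lambda$ for some $j$.}
\end{equation}
Otherwise the balls of radius $\rho$ about $y,x_{-4},\dots,x_4$ would be ten disjoint subsets of $B_{4\lambda+\rho}(x)$.

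We first construct $Z$. Choose $x$ with $\dist(o,x)=D$, and put $a:=x_{-4}$ and $b:=x_4$. Let $F$ be the set of edges in $\partial B_{4\lambda}(a)$ whose inner endpoint $y$ lies in $B_{4\lambda}(x)$. Such a $y$ has $\dist(a,y)=4\lambda$, while $\dist(a,x_j)=(4+j)\lambda$. So \eqref{eq:cover} can hold only with $j=0$, that is, $\dist(y,x)<\lambda$. Call a closed walk \emph{odd} if it traverses edges of $F$ an odd number of times.

An odd closed walk exists. Go from $a$ to $b$ along the marked geodesic, which uses $F$ exactly once, and return along geodesics from $b$ to $o$ and from $o$ to $a$. A vertex $y$ on the last of these satisfies
\[
\dist(o,y)+\dist(y,a)\le D\le\dist(o,y)+\dist(y,x).
\]
Since also $\dist(y,a)+\dist(y,x)\ge4\lambda$, we get $\dist(y,x)\ge2\lambda$. So this geodesic avoids $F$, and the same reasoning applies to the geodesic from $b$ to $o$.

Let $Z$ be a shortest odd closed walk, and let $l$ be its length. A shortcut between two positions on $Z$ would split $Z$ into two shorter closed walks, one of them odd. Hence $Z$ is an isometric cycle. Every closed walk crosses $\partial B_{4\lambda}(a)$ an even number of times, so $Z$ uses both an edge of $F$ and an edge of $\partial B_{4\lambda}(a)\setminus F$. It therefore visits a vertex at distance less than $\lambda$ from $x$ and a vertex at distance more than $4\lambda$ from $x$. Thus $l>6\lambda$.

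Now suppose that some vertex is at distance at least $2\lambda$ from $Z$. Then there are $y\in V$ and $z\in Z$ with $\dist(y,Z)=\dist(y,z)=2\lambda$. Let $y',y''$ be the vertices of $Z$ that are $2\lambda$ steps from $z$. Since $Z$ is isometric and $l>6\lambda$, the vertices $y,y',y''$ are all at distance $2\lambda$ from $z$ and at distance at least $2\lambda$ from one another. By \eqref{eq:cover} applied at $z$, each of them is at distance less than $\lambda$ from $z_2$ or from $z_{-2}$. So two of them are at distance less than $2\lambda$ from each other, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geometry}]
Let $b_j$ be the size of a ball of radius $(9^j-1)/2$. Let $i\ge0$ be minimal such that $8\cdot9^i>D$ or $b_{i+1}<10b_i$. Set $\lambda:=9^i$ and $\rho:=(\lambda-1)/2$. By minimality $\rho\le D$, and since $10^{21}>9^{22}$,
\begin{equation}\label{eq:fast}
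b_j\ge10^j\ge(9^j)^{22/21}\qquad\text{for }0\le j\le i.
\end{equation}
For an integer $r\in[\rho,D]$, take a geodesic of length $r$ from $o$ and centre balls of radius $\rho$ at its vertices in positions $0,\lambda,2\lambda,\dots$, going no further than position $r-\rho$. These balls are disjoint and lie in $B_r$, so
\begin{equation}\label{eq:pack}
\abs{B_r}\ge\Big(\Big\lfloor\frac{r-\rho}\lambda\Big\rfloor+1\Big)b_i\ge\frac{r\,b_i}{2\lambda}.
\end{equation}
Taking $r=D$ and using \eqref{eq:fast} gives $\lambda\le(2w)^{21}$. If $8\lambda\le D$, then Lemma~\ref{lem:cycle} applies and gives a cycle $Z$ whose length $l$ satisfies $(l-1)/2\le D\le l/2+4\lambda$.

(a) It suffices to show that $G$ is within Gromov--Hausdorff distance $8\lambda$ of the circle of circumference $2D$. If $D<8\lambda$, this holds because both spaces have diameter $D$. Otherwise, $G$ is within $2\lambda$ of $Z$, which is within $1/2$ of the circle of circumference $l$, which is within $\abs{D-l/2}\le4\lambda$ of the circle of circumference $2D$.

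(b) If $r\le8\lambda$, take $j\le i$ maximal with $(9^j-1)/2\le r$. Then $9^j\ge r/8$, and \eqref{eq:fast} gives $\abs{B_r}\ge(r/8)^{22/21}$. If $8\lambda<r\le D$, then $V$ is covered by $\lceil l/\lambda\rceil\le3D/\lambda$ balls of radius $3\lambda$ centred on $Z$. Each has at most $b_{i+1}<10b_i$ vertices. So $w\le30b_i/\lambda$, and \eqref{eq:pack} gives $\abs{B_r}\ge wr/60$.

(c) Let $1\le\abs S\le\abs V/2$, and let $r\in[1,D]$ be the least integer with $\abs{B_r}\ge2\abs S$. For each ordered pair $(x,y)$ with $\dist(x,y)\le r$, choose a geodesic from $x$ to $y$ uniformly at random. The expected number of these geodesics that take a step from a given vertex is the same for all vertices, and hence is at most $r\abs{B_r}$. At least $\abs S\abs{B_r}/2$ pairs have $x\in S$ and $y\notin S$, and each of their geodesics takes a step from the inner endpoint of an edge of $\partial S$. Therefore $\abs{\partial S}\ge\abs S/(2r)$. On the other hand, (b) and $\abs{B_{r-1}}<2\abs S$ give
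\[
r\le1+\max\{16\abs S^{21/22},120\abs S/w\}\le125\max\{\abs S^{21/22},\abs S/w\}.
\]
So $\abs{\partial S}\ge\frac1{250}\min\{\abs S^{1/22},w\}$. Since a set and its complement have the same boundary, (c) follows.
\end{proof}

\section{Large cutsets $\to$ merging clusters}\label{sec:merge}

In this section we prove our main estimate, which does not require transitivity. It is convenient to sprinkle in continuous time. Give every edge an independent Poisson clock of rate $1$, and let $\omega_s$ be the set of edges whose clock rings during $(0,s]$. Then $\omega_s$ has law $\PP_{1-e^{-s}}$. An edge \emph{meets} a set of vertices if it has at least one endpoint there.

\begin{prop}\label{prop:merge}
Let $G$ be a finite graph, let $0<\eta\le\min\{1,t\}$, and let $n\ge1$ and $2\le N\le\abs V/2$ be integers. Call a cluster of $\omega_t$ with at least $N$ vertices a \emph{core}, and suppose that
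\begin{equation}\label{eq:hyp}
\PP(Q\text{ intersects no core})\le\delta:=(\eta/12)^{2t/\eta}\qquad\text{for every }Q\subseteq V\text{ with }\abs Q=n.
\end{equation}
Let $U\subseteq V$ with $\abs U\ge N$, and let $Y$ be the number of clusters of $\omega_{t+9\eta}$ that contain a core and are disjoint from $U$. Then
\[
\EE Y\le\abs Ve^{-\kappa},\qquad\text{where }\kappa:=(\eta/4)^{n+1}\Phi(N).
\]
The same bound holds conditionally on the restriction of $\omega_t$ to the edges that meet $U$.
\end{prop}

We keep the notation and hypotheses of the proposition for the whole section. We write $E(S,S')$ for the set of edges between disjoint sets $S$ and $S'$, and $G[W]$ for the subgraph induced by $W$.

\subsection{Finding a middle segment}

Consider a path from a set $S$ to a set $X$. The clusters near its start are likely to reach $S$. The next lemma shows that at the last place where this is so, they are also likely to be large or to reach $X$.

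Let $V=S\sqcup W\sqcup X$ be a partition. Let $\omega$ be percolation of parameter $1-e^{-t}$ on $G[W]$, and let $\xi$ be an independent percolation of parameter $1-e^{-\eta}$ on $E(W,X)$. For $Q\subseteq W\cup X$, let $K(Q)\subseteq W$ be the union of the clusters of $\omega$ that intersect $Q$. Define two events, both increasing in $Q$:
\begin{itemize}
\item $\In(Q)$: some edge of $G$ joins $K(Q)$ to $S$;
\item $\Out(Q)$: $Q$ intersects $X$, or $K(Q)$ contains a cluster of $\omega$ with at least $N$ vertices, or some edge of $\xi$ joins $K(Q)$ to $X$.
\end{itemize}

\begin{lem}\label{lem:middle}
Let $v_0,\dots,v_{m+1}$ be a self-avoiding path with $m\ge1$, $v_0\in S$, $v_1,\dots,v_m\in W$, and $v_{m+1}\in X$. Then $v_1,\dots,v_{m+1}$ has a deterministic subpath $\sigma$ with at most $n$ edges such that
\[
\PP(\In(\sigma)\cap\Out(\sigma))\ge1-\eta/6.
\]
\end{lem}

\begin{proof}
Note that $\sqrt\delta\le\delta^{\eta/(2t)}=\eta/12$. For $1\le j\le m$, let $Q_j:=\{v_j,\dots,v_{\min\{j+n-1,m\}}\}$. The event $\In(Q_1)$ always holds, so there is a largest $j$ with $\PP(\In(Q_j)^c)\le\sqrt\delta$. Let $\sigma$ run from $v_j$ to $v_{\min\{j+n,m+1\}}$. Then $\In(\sigma)$ fails with probability at most $\eta/12$, and it remains to prove the same for $\Out(\sigma)$.

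If $\sigma$ ends in $X$, there is nothing to prove. Otherwise $Q:=Q_{j+1}$ is a set of $n$ vertices of $\sigma$, and $\PP(\In(Q)^c)>\sqrt\delta$. Consider the decreasing function of $\omega$ given by
\[
f:=\mathbf 1\{\text{every cluster of $\omega$ in $K(Q)$ has fewer than $N$ vertices}\}\cdot e^{-t\abs{E(K(Q),X)}}.
\]
Extend $\omega$ to a percolation of the same parameter on all of $G$. If $\In(Q)$ fails, the indicator in $f$ equals $1$, and all edges of $E(K(Q),X)$ are closed, then $Q$ intersects no cluster of size at least $N$ in the extension. So by \eqref{eq:hyp} and Harris' inequality,
\[
\delta\ge\EE\big[\mathbf 1_{\In(Q)^c}f\big]\ge\sqrt\delta\,\EE f.
\]
By Jensen's inequality, $\PP(\Out(Q)^c)=\EE[f^{\eta/t}]\le\delta^{\eta/(2t)}=\eta/12$.
\end{proof}

\subsection{Many touches}

For the rest of the section we condition on an arbitrary value of the restriction of $\omega_t$ to the edges that meet $U$, and $\PP,\EE$ refer to this conditional law. The clocks of distinct edges remain independent.

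Let $s\ge t$ and $S\subseteq V\setminus U$. Working entirely in $G[V\setminus S]$, let $T_s(S)$ be the set of vertices that are connected in $\omega_s$ to $U$ or to a cluster of $\omega_t$ with at least $N$ vertices. The number of \emph{touches} of $S$ is
\[
\tau_s(S):=\abs{E(S,T_s(S))}.
\]
It is non-decreasing in $s$, and it does not depend on the clocks of edges that meet $S$. We write $T_s:=T_s(\emptyset)$ for the set of vertices connected in $\omega_s$ to $U$ or to a core. Observe that
\begin{equation}\label{eq:restrict}
T_s(S)=T_s\setminus S\qquad\text{whenever $S$ is a union of clusters of $\omega_s$.}
\end{equation}

\begin{lem}\label{lem:moment}
If $S\subseteq V\setminus U$ and $\abs S\ge N$, then $\EE\, e^{\eta\tau_{t+2\eta}(S)}\ge e^\kappa$.
\end{lem}

\begin{proof}
By Menger's theorem there are $\Phi(N)$ edge-disjoint self-avoiding paths from $S$ to $U$, each visiting $S$ only at its first vertex. Let $\zeta$ and $\xi$ be the sets of edges that ring during $(t,t+\eta]$ and $(t+\eta,t+2\eta]$ respectively.

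We explore in rounds, one for each path. We maintain a growing set $X$ with $U\subseteq X\subseteq T_{t+2\eta}(S)$, starting from $X=U$, and we write $W:=V\setminus(S\cup X)$. At the start of each round, the following will be unrevealed:
\begin{equation}\label{eq:fresh}
\omega_t\text{ on }G[W],\qquad\xi\text{ on the edges that meet }W,\qquad\zeta\text{ on the paths not yet used.}
\end{equation}
Since $W\cap U=\emptyset$, our conditioning does not affect these variables. In each round, follow the current path until it first reaches $X$, and assign a score as follows.
\begin{enumerate}
\item If the path reaches $X$ in one step, the round is \emph{free} and scores $e^{\eta/2}$.
\item Otherwise, choose $\sigma$ as in Lemma~\ref{lem:middle} by a fixed rule, and reveal $\zeta$ on $\sigma$. If some edge of $\sigma$ is not in $\zeta$, the round scores $1$.
\item If all edges of $\sigma$ are in $\zeta$, reveal $K(\sigma)$ by exploring $\omega_t$ in $G[W]$, and then reveal $\xi$ on $E(K(\sigma),X)$. If $\In(\sigma)\cap\Out(\sigma)$ holds, the round is \emph{successful} and scores $e^{\eta/2}$, and we add $K(\sigma)$ to $X$. If not, the round scores $0$ and we stop.
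\end{enumerate}
In a successful round, $K(\sigma)\cup\sigma$ is connected by edges of $\omega_t\cup\zeta$ and avoids $S$, so $\Out(\sigma)$ implies that $K(\sigma)\subseteq T_{t+2\eta}(S)$. In that round, $\omega_t$ is revealed only on edges that meet the new $X$, and $\xi$ only on edges with both endpoints in the new $X$. As the paths are edge-disjoint, \eqref{eq:fresh} is preserved until we stop.

Let $\Pi$ be the product of the scores. Each successful round increases $\abs{E(S,X)}$, because of $\In(\sigma)$. The first edges of the paths in free rounds are distinct elements of the final set $E(S,X)$. So there are at most $\tau_{t+2\eta}(S)$ rounds of each of these two kinds, and $\Pi\le e^{\eta\tau_{t+2\eta}(S)}$.

Given the past, a round that is not free reaches step (3) with probability at least $(1-e^{-\eta})^n\ge(\eta/2)^n$. Given that it does, its expected score is at least $(1-\eta/6)e^{\eta/2}\ge1+\eta/4$ by Lemma~\ref{lem:middle}. So its conditional expected score is at least
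\[
1+(\eta/2)^n\eta/4\ge\exp\big((\eta/4)^{n+1}\big).
\]
A free round also scores at least this much. Iterating over the $\Phi(N)$ rounds gives $\EE\Pi\ge e^\kappa$.
\end{proof}

A large exponential moment could be caused by a rare event. To bound the mean number of touches, we apply the last lemma to the cluster of $S$ rather than to $S$ itself.

\begin{lem}\label{lem:mean}
If $S\subseteq V\setminus U$ and $\abs S\ge N$, then $\EE\,\tau_{t+3\eta}(S)\ge\kappa/(3\eta)$.
\end{lem}

\begin{proof}
For this proof, erase all rings during $(0,t]$ on the edges that meet $S$. This does not change $\tau_s(C)$ for any $C\supseteq S$. The cores are now exactly the clusters of $\omega_t$ in $G[V\setminus S]$ with at least $N$ vertices. Let $\mc C$ be the set of vertices connected to $S$ in $\omega_{t+3\eta}$, and let $\mc E$ be the event that $\mc C$ is disjoint from $U$ and contains no core. By considering the last visit of an open path to $S$, we see that $\mc E$ holds if and only if no edge of $E(S,T_{t+3\eta}(S))$ rings during $(t,t+3\eta]$. By Jensen's inequality,
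\[
\PP(\mc E)=\EE\, e^{-3\eta\tau_{t+3\eta}(S)}\ge e^{-3\eta\EE\tau_{t+3\eta}(S)}.
\]
It therefore suffices to prove that
\begin{equation}\label{eq:twoways}
e^\kappa\,\PP(\mc E)\le\EE\big[\mathbf 1_{\mc E}\,e^{\eta\tau_{t+2\eta}(\mc C)}\big]\le1.
\end{equation}

For the first inequality, fix $C$ with $S\subseteq C\subseteq V\setminus U$. The event $\mc E\cap\{\mc C=C\}$ depends only on the clocks of edges that meet $C$, so it is independent of $\tau_{t+2\eta}(C)$. Apply Lemma~\ref{lem:moment} to $C$ and sum over $C$.

For the second inequality, let $R:=T_{t+2\eta}$, and let $\mc C'$ be the set of vertices connected to $S\setminus R$ by $\omega_{t+3\eta}$ in $G[V\setminus R]$. The pair $(R,\mc C')$ can be revealed without looking at any ring after time $t+2\eta$ on an edge that meets $R$. On $\mc E$, the sets $R$ and $\mc C$ are disjoint. Hence on $\mc E$ we have $\mc C'=\mc C$, we have $\tau_{t+2\eta}(\mc C)=\abs{E(\mc C',R)}$ by \eqref{eq:restrict}, and no edge of $E(\mc C',R)$ rings during $(t+2\eta,t+3\eta]$. The last property gives
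\[
\PP(\mc E\mid R,\mc C')\le e^{-\eta\abs{E(\mc C',R)}}.
\]
Multiplying by $e^{\eta\abs{E(\mc C',R)}}$ and taking expectations proves \eqref{eq:twoways}.
\end{proof}

\subsection{Counting clusters}

Each touch of a large cluster is an edge whose next ring will merge it with another large cluster or with $U$. This turns Lemma~\ref{lem:mean} into a differential inequality.

\begin{proof}[Proof of Proposition~\ref{prop:merge}]
For $s\ge t$, let $\mc Y_s$ be the set of clusters of $\omega_s$ that contain a core and are disjoint from $U$. No ring after time $t$ increases $\abs{\mc Y_s}$. If $S\in\mc Y_s$, then a ring on an edge of $E(S,T_s\setminus S)$ decreases $\abs{\mc Y_s}$ by one. By \eqref{eq:restrict} there are $\tau_s(S)$ such edges, and each edge arises from at most two clusters $S$. Hence
\[
\frac{d}{ds}\EE\abs{\mc Y_s}\le-\frac12\sum_S\EE\big[\mathbf 1\{S\in\mc Y_s\}\,\tau_s(S)\big],
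\]
where the sum is over all $S\subseteq V\setminus U$ with $\abs S\ge N$. The event $\{S\in\mc Y_s\}$ depends only on the clocks of edges that meet $S$, so it is independent of $\tau_s(S)$. By Lemma~\ref{lem:mean} and the monotonicity of $\tau_s(S)$,
\[
\frac{d}{ds}\EE\abs{\mc Y_s}\le-\frac{\kappa}{6\eta}\,\EE\abs{\mc Y_s}\qquad\text{for }s\ge t+3\eta.
\]
Integrating from $t+3\eta$ to $t+9\eta$ gives $\EE Y\le\abs Ve^{-\kappa}$. This is the conditional bound, and the unconditional bound follows by averaging.
\end{proof}

\section{Merging clusters $\to$ giant cluster}\label{sec:giant}

In this section we iterate Proposition~\ref{prop:merge} to construct a giant. For an infinite transitive graph $H$, write $\theta_H(p):=\PP_p^H(\abs{K_o}=\infty)$.

\begin{prop}\label{prop:giant}
Let $\mc G$ satisfy the hypotheses of Theorem~\ref{thm:width} and converge locally to $H$. If $p_c(H)<p<p'<1$ and $0<\alpha<\theta_H(p)$, then $\lim\PP_{p'}(\abs{K_1}\ge\alpha\abs V)=1$.
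\end{prop}

\subsection{Choice of scales}

Write $p=1-e^{-t}$, $p'=1-e^{-t'}$, and $\theta:=\theta_H(p)$, and let $d\ge2$ be the degree of $H$. Set $\eta:=\min\{1,t,(t'-t)/27\}$, and for $j\ge0$ define
\[
\eta_j:=2^{-j}\eta,\qquad\delta_j:=(\eta_j/12)^{2t'/\eta_j},\qquad\ell_j:=\Big\lceil\frac2\theta\log\frac2{\delta_j}\Big\rceil.
\]
Given a large integer $M\ge4/\theta$, define
\[
M_{-3}:=M,\qquad M_{i+1}:=\big\lfloor\exp(M_i^{1/50})\big\rfloor,\qquad n_j:=\ell_j\,d^{3M_{j-3}},\qquad\beta:=\PP_p^H(M\le\abs{K_o}<\infty).
\]
The lag of three steps in $n_j$ is there to make the factor $(\eta_j/4)^{n_j+1}$ in Proposition~\ref{prop:merge} harmless at size $M_j$. Precisely, if $M$ is large enough, then $M_{i+1}\ge M_i^3$ for all $i$, and for all $j\ge0$,
\begin{gather}
\ell_j\big(2/M_{j-3}+\beta\mathbf 1_{j<3}\big)\le\delta_j/2,\label{eq:scale1}\\
(\eta_j/4)^{n_j+1}\cdot\tfrac1{250}M_j^{1/25}\ge3M_j^{1/50}.\label{eq:scale2}
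\end{gather}
In checking this, implicit constants are independent of $j$ and $M$. The bound \eqref{eq:scale1} holds because $\log(\ell_j/\delta_j)=O(3^j)$, while $M_{j-3}\ge M^{3^j}$, and $\beta\to0$ as $M\to\infty$. For \eqref{eq:scale2}, note that
\[
\log\log\big[(4/\eta_j)^{n_j+1}\big]=O(M_{j-3}),\qquad\text{whereas}\qquad\log\log M_j\ge\tfrac1{200}M_{j-2}^{1/50}\ge M_{j-3}^2.
\]
So $(4/\eta_j)^{n_j+1}\le M_j^{1/100}$, which is enough.

Fix such an $M$. For $G\in\mc G$, let $L:=\lfloor(\log\abs V)^{25}\rfloor$. All but finitely many $G\in\mc G$ have the same ball of radius $M_0$ as $H$ and satisfy $M_0<L$ and $2L^3\le\abs V$. By Proposition~\ref{prop:geometry}(c) and the hypothesis that $w/\log\abs V\to\infty$, all but finitely many also satisfy
\begin{equation}\label{eq:iso}
\Phi(m)\ge\tfrac1{250}m^{1/25}\quad\text{for all }m\le L,\qquad\text{and}\qquad(\eta/4)^{n_0+1}\Phi(L)\ge3\log\abs V.
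\end{equation}
Fix $G$ with all these properties. Let $I\ge1$ be the first index with $M_I\ge L$, and set $N_i:=\min\{M_i,L\}$. Put $t_i:=t$ for $i\le0$ and $t_{i+1}:=t_i+9\eta_i$ for $i\ge0$, so that $t_I+9\eta\le t'$. For $-3\le i\le I$, define
\[
\mc A_i(v):=\{\text{the cluster of $v$ in $\omega_{t_i}$ has at least $N_i$ vertices}\},\qquad\mc A_i:=\mc A_i(o).
\]
The event $\mc A_i(v)$ depends only on the edges inside $B_{N_i}(v)$. In particular, comparison with $H$ gives
\begin{equation}\label{eq:base}
\PP(\mc A_0)\ge\theta,\qquad\text{and}\qquad\mc A_0\subseteq\mc A_i\ \text{ and }\ \PP(\mc A_i\setminus\mc A_0)\le\beta\quad\text{for }i<0.
\end{equation}

\subsection{The induction}

We will show that few vertices are left behind at each stage, in the sense that
\begin{equation}\label{eq:loss}
\PP(\mc A_k\setminus\mc A_{k+1})\le1/M_k.
\end{equation}
The first lemma deduces the hypothesis of Proposition~\ref{prop:merge} from \eqref{eq:loss} at earlier stages. The second closes the induction.

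\begin{lem}\label{lem:hyp}
Let $0\le j\le i\le I$, and suppose that \eqref{eq:loss} holds for all $0\le k<i$. Then \eqref{eq:hyp} holds with $(t_i,\eta_j,n_j,N_i)$ in place of $(t,\eta,n,N)$.
\end{lem}

\begin{proof}
Summing \eqref{eq:loss} and using \eqref{eq:base}, we get
\[
\PP(\mc A_{j-3})\ge\theta-2/M_0\ge\theta/2\qquad\text{and}\qquad\PP(\mc A_{j-3}\setminus\mc A_i)\le2/M_{j-3}+\beta\mathbf 1_{j<3}.
\]
A ball of radius $2M_{j-3}$ has at most $d^{3M_{j-3}}$ vertices. So any set $Q$ of $n_j$ vertices contains $\ell_j$ vertices at pairwise distances greater than $2M_{j-3}$, and the events $\mc A_{j-3}(v)$ for these vertices are independent. By \eqref{eq:scale1}, the probability that $\mc A_i(v)$ fails for all $v\in Q$ is at most
\[
(1-\theta/2)^{\ell_j}+\ell_j\,\PP(\mc A_{j-3}\setminus\mc A_i)\le\delta_j\le(\eta_j/12)^{2t_i/\eta_j}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:induction}
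The bound \eqref{eq:loss} holds for all $0\le k<I$.
\end{lem}

\begin{proof}
Let $0\le i<I$, and suppose that the bound holds for all $0\le k<i$. By Lemma~\ref{lem:hyp} with $j=i$, we may apply Proposition~\ref{prop:merge} with parameters $(t_i,\eta_i,n_i,N_i)$ and any set $U$ of $N_i=M_i$ vertices. By \eqref{eq:scale2} and \eqref{eq:iso}, we have $\kappa\ge3M_i^{1/50}\ge3\log N_{i+1}$. At most $N_i$ clusters intersect $U$, so the expected number of clusters of $\omega_{t_{i+1}}$ that contain a core is at most $N_i+\abs VN_{i+1}^{-3}$. If $\mc A_i(v)\setminus\mc A_{i+1}(v)$ holds, then $v$ lies in one of these clusters, and that cluster has fewer than $N_{i+1}$ vertices. By transitivity,
\[
\PP(\mc A_i\setminus\mc A_{i+1})\le\frac{N_{i+1}}{\abs V}\Big(N_i+\frac{\abs V}{N_{i+1}^3}\Big)\le\frac{L^2}{\abs V}+\frac1{M_i^2}\le\frac1{M_i}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
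By Lemma~\ref{lem:induction} and Lemma~\ref{lem:hyp} with $(j,i)=(0,I)$, we may apply Proposition~\ref{prop:merge} with parameters $(t_I,\eta,n_0,L)$. The cores are now the clusters of $\omega_{t_I}$ with at least $L$ vertices, and $\kappa\ge3\log\abs V$ by \eqref{eq:iso}. The event that a given set $U$ is a core is determined by the restriction of $\omega_{t_I}$ to the edges that meet $U$. Conditionally on this event, the probability that some other core is not connected to $U$ in $\omega_{t'}$ is therefore at most $\abs V^{-2}$. There are at most $\abs V$ cores, so summing over $U$ gives
\[
\PP(\text{all cores lie in a single cluster of }\omega_{t'})\ge1-1/\abs V.
\]

It remains to count the vertices in cores. The number of $v$ for which $\mc A_0(v)$ holds has mean at least $\theta\abs V$ and variance at most $d^{3M_0}\abs V$. So it is at least $\frac12(\theta+\alpha)\abs V$ with probability tending to $1$ along $\mc G$. By Lemma~\ref{lem:induction}, the number of $v$ for which $\mc A_0(v)\setminus\mc A_I(v)$ holds has mean at most $2\abs V/M$. By Markov's inequality, it exceeds $\frac12(\theta-\alpha)\abs V$ with probability at most $4/((\theta-\alpha)M)$. Hence
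\[
\liminf_{G\in\mc G}\PP_{p'}(\abs{K_1}\ge\alpha\abs V)\ge1-\frac4{(\theta-\alpha)M}.
\]
The left side does not depend on $M$, which can be taken arbitrarily large.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

It remains to treat the subcritical phase and to apply compactness. We use two standard facts. Write $\chi=\chi_G(p):=\EE_p^G\abs{K_o}$, and for a finite set $S\ni o$ define
\[
\varphi_p(S):=p\sum_{xy\in\partial S,\ x\in S}\PP_p(o\text{ is connected to }x\text{ within }S).
\]
\begin{enumerate}
\item[(F1)] \emph{Subcritical sharpness}, in the form proved by Duminil-Copin and Tassion \cite{DT16}. Let $H$ be an infinite transitive graph. If $p<p_c(H)$, then $\varphi_p(S)<1$ for some finite $S\ni o$. If $p>p_c(H)$, then $\theta_H(p)\ge1-p_c(H)/p$.
\item[(F2)] \emph{The tree-graph inequality} of Aizenman and Newman \cite{AN84}. On every transitive graph, $\EE_p\abs{K_o}^k\le(2k-3)!!\,\chi^{2k-1}$ for all $k\ge1$, where $(-1)!!=1$.
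\end{enumerate}
The bound in (F2) is at most $k!(2\chi^2)^k$, so $\EE_p\exp(\abs{K_o}/(4\chi^2))\le2$. On a finite transitive graph, Markov's inequality and a union bound then give
\begin{equation}\label{eq:log}
\PP_p\big(\abs{K_1}\ge8\chi^2\log\abs V\big)\le2/\abs V.
\end{equation}

\begin{lem}\label{lem:sub}
If $\mc G$ converges locally to $H$ and $p<p_c(H)$, then $\limsup\chi_G(p)<\infty$.
\end{lem}

\begin{proof}
Take $S$ as in (F1). All but finitely many $G\in\mc G$ contain a copy of $S$ with the same value of $\varphi_p(S)$. Split an open path from $o$ to a vertex outside $S$ at its first edge in $\partial S$, apply the van den Berg--Kesten inequality, and sum over the endpoint. This gives $\chi_G(p)\le\abs S+\varphi_p(S)\chi_G(p)$. Since $G$ is finite, we may rearrange to get $\chi_G(p)\le\abs S/(1-\varphi_p(S))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We may assume that every $G\in\mc G$ has at least two vertices. Define $q(G)\in(0,1)$ by $\PP_{q}(\abs{K_1}\ge\abs V^{1/2})=1/2$. Suppose that an infinite subset $\mc H\subseteq\mc G$ converges locally to $H$. Along $\mc H$, the probability $\PP_p(\abs{K_1}\ge\abs V^{1/2})$ tends to $0$ for $p<p_c(H)$ by Lemma~\ref{lem:sub} and \eqref{eq:log}, and it tends to $1$ for $p>p_c(H)$ by Proposition~\ref{prop:giant}. Therefore
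\begin{equation}\label{eq:q}
\lim_{G\in\mc H}q(G)=p_c(H).
\end{equation}
This limit is positive because $H$ has bounded degree.

Fix $\eps\in(0,1)$. If $\chi_G((1-\eps)q)$ were unbounded on $\mc G$, it would tend to infinity along some locally convergent subset, contradicting \eqref{eq:q} and Lemma~\ref{lem:sub}. So by \eqref{eq:log}, there is $A<\infty$ such that
\[
\lim_{G\in\mc G}\PP_{(1-\eps)q}(\abs{K_1}\ge A\log\abs V)=0.
\]
Next we show that
\[
\lim_{G\in\mc G}\PP_{(1+\eps)q}\big(\abs{K_1}\ge\tfrac\eps4\abs V\big)=1.
\]
It suffices to prove this along each infinite subset $\mc H$ with a local limit $H$. Put $p:=(1+\eps/2)p_c(H)$. If $p\ge1$, then eventually $(1+\eps)q\ge1$ by \eqref{eq:q}, and there is nothing to prove. Otherwise choose $p'$ with $p<p'<\min\{1,(1+\eps)p_c(H)\}$. Eventually $(1+\eps)q\ge p'$, and $\theta_H(p)\ge\eps/(2+\eps)>\eps/4$ by (F1). So Proposition~\ref{prop:giant} applies.

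The last two displays show that $q$ is a percolation threshold and that the phase transition is sharp. If $\mc G$ converges locally to $H$, then $q/p_c(H)\to1$ by \eqref{eq:q}, so the constant sequence $p_c(H)$ is a percolation threshold too.\footnote{By convention a threshold takes values in $(0,1)$, so we should note that $p_c(H)<1$. By Proposition~\ref{prop:geometry}(b), balls in $H$ satisfy $\abs{B_r}\ge(r/8)^{22/21}$, and every transitive graph of superlinear growth has $p_c<1$ \cite{DGRSY}. This fact is used nowhere else.}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that (1) or (2) fails. By Theorem~\ref{thm:width}, there are $C<\infty$ and an infinite subset $\mc H\subseteq\mc G$ on which $w\le C\log\abs V$. Write $D:=\diam G$. On $\mc H$ we have $\abs V\le CD\log\abs V$, so $\log\abs V\le2\log D$ with finitely many exceptions. By Proposition~\ref{prop:geometry}(a), all but finitely many $G\in\mc H$ satisfy
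\[
\dist_{\mathrm{GH}}\Big(\frac\pi DG,S^1\Big)\le\frac{8\pi(4C\log D)^{21}}D\le\frac{e^{(\log D)^{1/9}}}D.
\]
This is \eqref{eq:rate}. Since $D\to\infty$, the rescaled graphs converge to $S^1$ along $\mc H$, which proves the last assertion.
\end{proof}

\end{document}
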